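\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\bf A Tight Bound on the Average Degree of Disk Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A disk graph records which members of a finite family of disks in the plane
meet one another. We prove that a disk graph with $n$ vertices and clique number
$\omega$ has at most $(\omega-1)(2n-\omega)$ edges. This settles the conjecture
of Esperet, Julliot and de Mesmay that unit disk graphs have average degree at
most $4\omega$. Our bound $4(\omega-1)$ on the average degree allows arbitrary
radii, and for every $\omega$ it is best possible even for unit disks. It follows
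that greedy coloring, given only the graph, needs at most $4\omega-4$ colors for
a disk graph with $\omega\ge2$. Both bounds extend to homothets of a convex body
and to arbitrary pseudo-disks.
\end{abstract}

\section{Introduction, background and summary of results}

Interference between radio transmitters is commonly described by a
{\bf disk graph}. Its vertices are closed disks in the plane, and two of them are
adjacent when they have a common point. If all radii are equal, it is a
{\bf unit disk graph}. Marathe, Breu, Hunt, Ravi and Rosenkrantz \cite{MBH+95}
showed that very simple algorithms perform well on such graphs. Their idea is to
use the geometry only in the analysis, to show that a vertex cannot have many
neighbors unless many of these neighbors meet each other. One of their arguments
orders the disks from left to right and examines the first one. Another cuts a
neighborhood into six sectors, and shows that a unit disk graph with clique
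number $\omega$ has maximum degree at most $6(\omega-1)$.

We study the corresponding question for the {\em average} degree, which is not
considered in \cite{MBH+95}. If unit disks are spread densely and evenly over a
large region, their average degree is close to $4\omega$. Esperet, Julliot and
de Mesmay \cite{EJM23}, motivated by distributed coloring, conjectured that it
never exceeds $4\omega$. We prove this conjecture. As in \cite{MBH+95}, we show
that large degrees force a large clique, and the geometry enters through a
left-to-right order. The difference is that we let the direction of this order
turn through $180^\circ$ and count the changes that occur.

We list the results, with the best earlier bounds known to us in parentheses.
\begin{enumerate}
\item
A disk graph with $n$ vertices and clique number $\omega$ has at most
$(\omega-1)(2n-\omega)$ edges. Hence its average degree is at most $4(\omega-1)$.
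(For unit disk graphs the earlier bound was $5.68\,\omega$, and $4\omega$ was
conjectured \cite{EJM23}.)

\item
For every $\omega$, there are unit disk graphs with clique number $\omega$ whose
average degree is arbitrarily close to $4(\omega-1)$. So the supremum of the
average degree is determined exactly for each $\omega$. (Evenly spread disks give
$(4-o(1))\omega$ as $\omega\to\infty$.)

\item
A disk graph with $\omega\ge2$ can be colored with $4\omega-4$ colors in linear
time, without a geometric representation. (The earlier bound was $6\omega-6$
\cite{MPW98,KKN04}. For unit disks $3\omega-2$ colors suffice \cite{Pe91}; see
\cite{FD26} for recent work on that case.)

\item
The bounds in items 1 and 3 hold for all intersection graphs of pseudo-disks,
and in particular for homothets of a planar convex body. (The earlier coloring
bounds were $19\omega$ for pseudo-disks \cite{MP13} and $6\omega-6$ for
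homothets \cite{KKN04}.)
\end{enumerate}

With the chromatic number in place of $\omega$, the bound on the average degree
would be easy, because any two color classes of a disk graph induce a planar
bipartite graph. The difficulty is that the chromatic number can exceed $\omega$
by a constant factor.

The proof for disks is self-contained, but it borrows several ideas. We encode
the turning direction by the allowable sequences and double-permutation sequences
of Goodman and Pollack \cite{GP84,GP08}. A half turn of a direction also appears
in the study of cliques of unit balls by Bonamy et al.\ \cite{BBB+21}.
Lemma~\ref{lem:reverse} is a version for sorting networks of a theorem of Lins
\cite{Li81} on graphs in the projective plane, which can be viewed as a discrete
form of Pu's systolic inequality \cite{Pu52}. We prove it by the zero-one
principle \cite{Kn98}. Removing the outer levels of a network and routing
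pseudolines through the remainder is an idea of Pilaud and Pocchiola \cite{PP12}.
Lemma~\ref{lem:three} is modeled on the three cusps of a pseudotriangle, as used
by Pocchiola and Vegter \cite{PV96}.

Section 2 fixes the terminology. Section 3 encodes a disk graph by a sequence of
swaps and bounds their number from above. Section 4 bounds this number from below
and draws the consequences. Section 5 treats pseudo-disks, and Section 6 lists
some questions.

\section{Definitions}

We write $n$ and $m$ for the numbers of vertices and edges of a graph, and
$\omega$ for the size of its largest clique. The {\bf average degree} is $2m/n$.
The {\bf intersection graph} of a family of sets has a vertex for each member and
an edge for each intersecting pair. A family may contain the same set more than
once. The symmetric difference of $A$ and $B$ is denoted by $A\sd B$.

Let $P$ be a finite set, whose elements we call points, and let
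$M=\binom{|P|}{2}$. A {\bf rotation} of $P$, also known as a simple allowable
sequence, is a sequence $<_0,<_1,\ldots,<_M$ of linear orders on $P$ with two
properties. Each order arises from the preceding one by transposing two
consecutive points, and each pair of points is transposed exactly once. Thus
$<_M$ is the reverse of $<_0$. We call $<_t$ the order at {\bf time} $t$, and the
passage from time $t-1$ to time $t$ is {\bf step} $t$. We picture all orders
vertically.

Two disjoint subsets of $P$ are {\bf separated} if at some time one of them lies
entirely below the other. This holds trivially when one of them is empty. A
{\bf separated family} consists of a rotation of $P$ and nonempty sets
$A_1,\ldots,A_n\subseteq P$ such that $A_i\setminus A_j$ and $A_j\setminus A_i$
are separated for all $i\ne j$. In particular, any two disjoint members are
separated.

\section{Some properties of disk graphs}

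The following lemma contains all the geometry needed for the upper bound.

\begin{lemma}\label{lem:disks}
Every disk graph is the intersection graph of a separated family.
\end{lemma}

\begin{proof}
Enlarge the disks $D_1,\ldots,D_n$ slightly, so that the graph is unchanged and
intersecting disks have a common interior point. Choose a finite set $P$ with a
point in each disk and in each nonempty intersection of two disks. We may do this
so that distinct pairs of points of $P$ determine distinct directions. The sets
$A_i=P\cap D_i$ have the same intersection graph as the disks. Order $P$ by
projection on a generic directed line, and turn this line through $180^\circ$.
The orders that occur form a rotation.

If $D_i$ has center $c_i$ and radius $r_i$, put $f_i(x)=|x-c_i|^2-r_i^2$. The
function $f_i-f_j$ is affine. It is negative on $A_i\setminus A_j$ and positive
on $A_j\setminus A_i$. If both sets are nonempty, some line therefore has them
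strictly on opposite sides, and we may take its direction to be generic. One of
its two normal directions gives an order of the rotation, and this order
separates the sets.
\end{proof}

Until the end of Section 4.1, we fix a separated family. The numbers $n$, $m$ and
$\omega$ refer to its intersection graph.

Give each member $A$ two {\bf markers}, $A^+$ and $A^-$. At any time, the
{\bf carrier} of $A^+$ is the highest point of $A$, and the carrier of $A^-$ is
the lowest point of $A$. We order the $2n$ markers by their carriers. Among
markers with the same carrier, the minus markers are placed below the plus
markers, and the remaining ties are broken by the following lexicographic rules.
\begin{description}
\item[(R1)] $A^+$ is above $B^+$ if and only if the highest point of $A\sd B$
lies in $A$.
\item[(R2)] $A^-$ is below $B^-$ if and only if the lowest point of $A\sd B$
lies in $A$.
\end{description}
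If $A_i=A_j$ and $i>j$, we always put $A_i^+$ above $A_j^+$ and $A_i^-$ below
$A_j^-$. This defines a linear order. Observe that (R1) and (R2) hold also when
the carriers differ. For markers of opposite signs we have the following rule.
\begin{description}
\item[(R3)] $A^+$ is below $B^-$ if and only if $A$ lies entirely below $B$.
\end{description}
Number the {\bf positions} of the markers $1,\ldots,2n$ from the bottom. Since
$<_M$ is the reverse of $<_0$, the first and last orders are related as follows.
\begin{description}
\item[(R4)] If a marker of $A$ is in position $i$ at time $0$, then the other
marker of $A$ is in position $2n+1-i$ at time $M$. The carrier of the former at
time $0$ is the carrier of the latter at time $M$.
\end{description}

In each step we pass from the old order of the markers to the new one by
{\bf swaps} of two consecutive markers. As in bubble sort, we swap a pair once if
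its relative order changes in that step, and otherwise not at all. This gives one
sequence of swaps leading from time $0$ to time $M$, which we now fix.

\begin{lemma}\label{lem:step}
Consider a step in which the point $p$ moves above the point $q$.
\begin{enumerate}
\item
If a marker of $A$ moves above a marker of $B$, then $p\in A\setminus B$ and
$q\in B\setminus A$. Either the carriers of these markers are $p$ and $q$
respectively, or the markers have the same sign and a common carrier outside
$\{p,q\}$.
\item
The carrier of a marker can change only from $q$ to $p$ if its sign is plus, and
only from $p$ to $q$ if its sign is minus. A marker whose carrier changes takes
part in no swap of this step.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $A^+$ moves above $B^+$. By (R1), the highest point of $A\sd B$
changes from a point of $B$ to a point of $A$. These points must be $q$ and $p$.
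So $A$ and $B$ contain the same points above $p$ and $q$. If they contain any,
the highest one is their common carrier. If not, the carriers are $p$ and $q$.
The case of two minus markers is symmetric.

If the signs differ, then by (R3) one of $A,B$ lies entirely below the other
either just before the step or just after it, but not at both times. So the sets
are disjoint, and the two carriers are the transposed points $p\in A$ and
$q\in B$. This proves part 1.

The highest or lowest point of a set can change only if the set contains both $p$
and $q$, and then it changes as stated. By part 1, the markers of such a set are
not swapped.
\end{proof}

The next lemma shows that every edge of the graph saves two swaps.

\begin{lemma}\label{lem:upper}
The number of swaps is at most $2n(n-1)-2m$.
\end{lemma}

\begin{proof}
The two markers of one member are never swapped. Consider two members $A,B$, and
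put $X=A\setminus B$ and $Y=B\setminus A$. If $X$ or $Y$ is empty, their markers
never change their relative order. Otherwise we may assume that $X$ is entirely
below $Y$ at some time $\tau$. Consider these four statements:
\begin{quote}
(i) some point of $X$ is above all of $Y$;\\
(ii) some point of $Y$ is below all of $X$;\\
(iii) $X$ is entirely below $Y$;\\
(iv) $Y$ is entirely below $X$.
\end{quote}
Form a second rotation by listing $<_\tau,\ldots,<_M$ and then the reverses of
$<_1,\ldots,<_\tau$. It starts with $X$ below $Y$, so a point of $X$ that has
moved above a point of $Y$ stays above it. Hence each statement changes its truth
value at most once in the second rotation.

Reversing an order turns (i) and (ii) into the negations of (ii) and (i), and it
interchanges (iii) and (iv). So in the original rotation, (i) and (ii) together
change at most twice, and the same is true of (iii) and (iv).

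By (R1) and (R2), the markers of $A$ and $B$ therefore undergo at most two swaps
between equal signs. By (R3), they undergo at most two swaps between opposite
signs if $A\cap B=\emptyset$, and none otherwise. The total is at most
$2m+4\left(\binom n2-m\right)$.
\end{proof}

We next show how cliques can be read from the swaps. For $0\le g\le 2n$,
{\bf gap} $g$ is the place that has exactly $g$ markers below it. A swap of the
markers in positions $g$ and $g+1$ is a swap {\bf at gap} $g$. A {\bf walk} is
made by a walker who starts in some gap before the first swap. Before, between
and after the swaps, the walker may move any number of times to a neighboring
gap, passing over one marker each time. The walker is not allowed to be in gap
$g$ during a swap at gap $g$. The {\bf cost} of the walk is the number of moves.
Note that a marker changes sides with respect to the walker only when the walker
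passes over it.

\begin{lemma}\label{lem:walk}
A walk that starts in gap $g$ and ends, after the last swap, in gap $2n-g$ has
cost at least $2(n-\omega)$.
\end{lemma}

\begin{proof}
Suppose that $c$ of the two markers of a member $A$ are below the walker at the
start. By (R4), $2-c$ of them are below the walker at the end. So the number of
moves over markers of $A$ is even. If it is zero, then $c=1$ and the walker is
between $A^-$ and $A^+$ throughout.

If two members both have this property, then by (R3) neither is ever entirely
below the other. Since disjoint members are separated, these two intersect. So at
most $\omega$ members have the property, and each of the others contributes at
least two moves.
\end{proof}

\section{Bounds in terms of the clique number}

\subsection{The number of edges}

We now show that a small clique number forces many swaps. Put $s=2(n-\omega)$. We
place $s$ tokens in the middle positions and let the swaps act on them as
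comparators that sort into reverse order. The procedure is given in
Figure~\ref{fig:reverse}. It classifies the swaps as active or idle, and we count
the two kinds separately.

\begin{figure}[ht]
\rule{\textwidth}{0.01in}
\begin{enumerate}
\item For $i=\omega+1,\ldots,2n-\omega$, put a token numbered $i$ in position $i$.
\item {\bf for} each swap, in order, {\bf do}
  \begin{enumerate}
  \item If both of its positions hold tokens and the lower token has the smaller
  number, exchange the two tokens and call the swap {\bf active}.
  \item Otherwise leave all tokens in their positions and call the swap
  {\bf idle}.
  \end{enumerate}
\end{enumerate}
\caption{Details of Procedure Reverse}
\label{fig:reverse}
\rule{\textwidth}{0.01in}
\end{figure}

\begin{lemma}\label{lem:reverse}
For every $i$, token $i$ ends in position $2n+1-i$. There are exactly $\binom s2$
active swaps.
\end{lemma}

\begin{proof}
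Fix $g$ with $\omega\le g\le 2n-\omega$. Color the tokens with numbers at most
$g$ red, and the others blue. At any moment of the procedure, put
\[
d(j)=g-\omega+\#\{\mbox{blue tokens below gap } j\}
             -\#\{\mbox{red tokens below gap } j\}.
\]
Call gap $j$ {\em open} if there is a red token below it and a blue token above
it. An open gap satisfies $\omega<j<2n-\omega$.

\medskip\noindent
{\bf Claim 1:} At every moment, each open gap $j$ can be reached by a walk from
gap $g$ of cost at most $d(j)$.

\medskip
At the start, $d(j)=|j-g|$ for every open gap, so the claim holds. Now consider a
swap at gap $j$. For every other gap, the set of tokens below it is unchanged,
and a walker can wait there during the swap. So we need only consider gap $j$,
and we assume that it is open after the swap.

Red tokens have smaller numbers than blue ones. After the swap it is therefore
impossible that position $j$ holds a red token while position $j+1$ holds a blue
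one. If position $j$ holds a blue token, then gap $j-1$ is open and
$d(j)=d(j-1)+1$. If position $j+1$ holds a red token, then gap $j+1$ is open and
$d(j)=d(j+1)+1$. In either case, one further move from that neighboring gap gives
the required walk. This proves the claim.

\medskip
There are $2n-g-\omega$ blue tokens, and this is also the number of tokens below
gap $2n-g$. Suppose that a red token is below this gap at the end. Then a blue
token is above it, so the gap is open, and
\[
d(2n-g)\le (g-\omega)+(2n-g-\omega)-2=2(n-\omega)-2 .
\]
By Claim 1, this contradicts Lemma~\ref{lem:walk}. Hence all red tokens end above
all blue tokens. This holds for every $g$, so the tokens end in reverse order.
Each active swap creates exactly one inversion, so there are $\binom s2$ of them.
\end{proof}

We say that a token {\bf rides} the marker in its position. In an active swap,
both tokens travel with their markers. In an idle swap, a token in either of the
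two positions changes its marker, and we call this a {\bf turn} of the token. The
turn has sign plus if the token is in the upper position, so that it passes from
the falling marker to the rising one. Otherwise the turn has sign minus.

The {\bf word} of a token is the following sequence of signs. It begins with the
sign of the token's first marker. For each turn, in order, we append the sign of
the turn and then the sign of the new marker. A {\bf sign change} is a pair of
consecutive letters that differ.

\begin{lemma}\label{lem:three}
The word of every token has at least three sign changes.
\end{lemma}

\begin{proof}
By the carrier of a token we mean the carrier of the marker it rides. By
Lemma~\ref{lem:reverse} and (R4), a token starts and ends on markers of opposite
signs and with the same carrier. So its word has an odd number of sign changes.
Assume that there is only one.

In a step where $p$ moves above $q$, call a change of the token's carrier from
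$q$ to $p$ an {\em ascent}, and a change from $p$ to $q$ a {\em descent}. By
Lemma~\ref{lem:step}, there are no other changes. The same lemma shows that an
ascent occurs only at a plus turn or while the token rides a plus marker, and
that a descent occurs only at a minus turn or while it rides a minus marker.
Since the word has one sign change, either all ascents precede all descents or
all descents precede all ascents. Also, the carrier changes at least once,
because some turn joins markers of opposite signs.

\medskip\noindent
{\bf Claim 2:} The carrier of the token changes at most once in each step.

\medskip
Suppose otherwise, and take two successive changes in one step. One is an ascent
and the other is a descent. By part 2 of Lemma~\ref{lem:step}, both occur at
turns. By part 1, every turn from a marker with carrier $p$ or $q$ changes the
carrier, so the two turns are consecutive. Let them take the token from marker
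$x$ to marker $z$ and then to marker $y$. The only sign change of the word lies
between the two turns. Hence $x$ has the sign of the first turn, and $y$ has the
sign of the second.

Suppose the first turn is plus. Then $x$ and $y$ both have carrier $q$, the
marker $x$ is plus, and $y$ is minus. So $y$ is below $x$ throughout the step.
But $z$ rises past $x$ and afterwards rises past $y$. This is impossible, since
$z$ is already above $y$ and no pair is swapped twice in one step. If the first
turn is minus, then $x$ and $y$ have carrier $p$, and $y$ is above $x$ throughout
the step. Now $z$ falls past $x$ and afterwards past $y$, which is again
impossible. This proves the claim.

\medskip
Suppose that the ascents come first. By Claim 2, there is a time $\tau$ such that
all ascents occur in steps up to $\tau$ and all descents in later steps. An
ascent leads from a point $q$ to a point $p$ that has moved above $q$ by time
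$\tau$. A descent leads from a point $p$ to a point $q$ that is still above $p$
at time $\tau$. Thus every change of carrier goes upward in the single order
$<_\tau$. If the descents come first, the same argument gives an order in which
every change goes downward. In either case the token cannot end with the carrier
it started with, which is a contradiction.
\end{proof}

\begin{theorem}\label{th:edges}
The intersection graph of a separated family, and in particular every disk graph,
satisfies
\[
m\le(\omega-1)(2n-\omega).
\]
Its average degree is at most $4(\omega-1)$, and strictly less if $\omega\ge2$.
\end{theorem}

\begin{proof}
Consider an idle swap whose falling marker has sign $a$ and whose rising marker
has sign $b$. A token in the upper position gets the consecutive letters
$a,+,b$, and a token in the lower position gets $b,-,a$. These two strings
together contain exactly two sign changes. Every sign change of every word arises
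in this way from exactly one idle swap. By Lemma~\ref{lem:three}, there are thus
at least $3s/2$ idle swaps. Adding the active swaps and applying
Lemma~\ref{lem:upper}, we obtain
\[
2n(n-1)-2m\;\ge\;\binom s2+\frac{3s}{2}\;=\;2(n-\omega)(n-\omega+1).
\]
This rearranges to the stated inequality. Disk graphs are covered by
Lemma~\ref{lem:disks}.
\end{proof}

\subsection{A matching lower bound}

\begin{theorem}\label{th:tight}
For all integers $\omega\ge1$ and $L\ge3$, there is a unit disk graph with clique
number $\omega$ and average degree at least $4(\omega-1)(1-2/L)^2$.
\end{theorem}

\begin{proof}
We describe a set of points and join two of them when their distance is at most
$1$. This gives a unit disk graph. Let $u=(1,0)$ and $u'=(1/2,\sqrt3/2)$, and put
$\epsilon=1/(2\omega)$ and $\delta=\epsilon/5$. Call the points $au+bu'$, with
integers $1\le a,b\le L$, {\em sites}. For each site $z$ and each index
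$i\in\{1,\ldots,\omega\}$, take the point $(1+\delta)z+i\epsilon u$. Points with
the same index are nonadjacent, and points with the same site are adjacent. So
the clique number is $\omega$.

Each of the $(L-2)^2$ interior sites $z$ has six neighboring sites $z+v$ with
$|v|=1$. Fix indices $i\ne j$ and put $t=(j-i)\epsilon$, so that
$\epsilon\le|t|\le1/2$. Three of the six vectors $v$ satisfy
$\langle v,tu\rangle\le-|t|/2$. For these,
\[
|(1+\delta)v+tu|^2\le(1+\delta)^2-|t|+t^2\le(1+\delta)^2-\epsilon/2\le1 .
\]
Counting also the site $z$ itself, the point with site $z$ and index $i$ has at
least four neighbors of index $j$. Hence its degree is at least $4(\omega-1)$.
\end{proof}

\subsection{Coloring}

The smallest-last algorithm repeatedly deletes a vertex of minimum degree, and
then colors the vertices greedily in the reverse order. It runs in $O(n+m)$ time
\cite{MB83} and uses only the graph. It is the off-line coloring heuristic
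analyzed in \cite{MBH+95}.

\begin{theorem}\label{th:color}
Let $G$ be the intersection graph of a separated family, for example a disk
graph, and suppose that $\omega\ge2$. The smallest-last algorithm colors $G$ with
at most $4\omega-4$ colors.
\end{theorem}

\begin{proof}
A subfamily of a separated family is separated. By Theorem~\ref{th:edges}, every
nonempty induced subgraph of $G$ has average degree less than $4\omega-4$, and so
has a vertex of degree at most $4\omega-5$. Thus each vertex has at most
$4\omega-5$ colored neighbors when it receives its color.
\end{proof}

\section{Extensions to other intersection graphs}

Only Lemma~\ref{lem:disks} used the shape of the sets. We now prove the same
lemma for a class that is defined topologically.

\subsection{Pseudo-disks}

A finite set of Jordan curves in the plane or on the sphere is a set of
{\bf pseudocircles} if any two of them are disjoint or meet in exactly two
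points, at which they cross. The closed bounded regions of pseudocircles in the
plane are {\bf pseudo-disks}. They need not be convex. As usual, we may take the
curves to be piecewise smooth, with no three through one point.

We need a substitute for the separating line in Lemma~\ref{lem:disks}, and we
obtain it from five known results. Let $\cal S$ be a set of subsets of a finite
set $E$. It {\bf shatters} $T\subseteq E$ if every subset of $T$ equals $S\cap T$
for some $S\in\cal S$. It {\bf strongly shatters} $T$ if there is a set
$R\subseteq E\setminus T$ with $R\cup T'\in\cal S$ for all $T'\subseteq T$. Put
$\Phi(N)=\sum_{i=0}^3\binom Ni$. For oriented matroids we follow \cite{BLS+99},
and we identify a tope with the set of its positive elements.

\begin{description}
\item[(F1)] \cite{SH91}
Given a set of pseudocircles and three points on none of them, there is a curve
through the three points whose addition leaves a set of pseudocircles.

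\item[(F2)] \cite{BPR13}
The sets cut out of a finite point set by pseudo-disks in the plane shatter no
four points.

\item[(F3)] \cite{BR95}
The size of $\cal S$ is at least the number of sets it strongly shatters, and at
most the number of sets it shatters.

\item[(F4)] \cite{GW94}
Let $|E|\ge5$. If $\cal S$ is closed under complementation, shatters no five
elements, and has $2\Phi(|E|-1)$ members, then it is the set of topes of a
uniform oriented matroid of rank $4$.

\item[(F5)] \cite{GP84}, \cite[Chapter 6]{BLS+99}
If a uniform oriented matroid of rank $3$ on $P$ has $P$ as a tope, then there is
a rotation of $P$ in which every tope is an initial or final segment at some
time.
\end{description}

\begin{lemma}\label{lem:pseudo}
Every intersection graph of pseudo-disks is the intersection graph of a separated
family.
\end{lemma}

\begin{proof}
Let the pseudo-disks be $D_1,\ldots,D_n$. Choose a finite set $P$ of at least
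four points, off the boundaries, with a point in each $D_i$ and in each nonempty
$D_i\cap D_j$. The sets $A_i=P\cap D_i$ have the same intersection graph as the
pseudo-disks. Complete the plane to a sphere by a point $\infty$, and put
$E=P\cup\{\infty\}$.

We enlarge the set of boundary curves. First add a tiny circle around $\infty$
and a tiny circle around no point of $E$. Then treat the triples of $P$ one at a
time. By (F1), there is a new pseudocircle $\gamma$ through the triple. After a
perturbation, it avoids the other points of $E$ and all existing crossings.
Identify a thin annulus around $\gamma$ with $S^1\times[-1,1]$, so that $\gamma$
is $S^1\times\{0\}$ and the existing curves cross the annulus in segments
$\{\theta\}\times[-1,1]$. A function $a+b\cos\theta+c\sin\theta$ can take
arbitrary values at three given angles, and two different functions of this form
agree at no more than two angles. So we may replace $\gamma$ by the graphs of
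eight small generic functions of this form, which pass the three points on all
eight combinations of sides. We again have a set of pseudocircles avoiding $E$.

Let $\cal S$ consist of the subsets of $E$ that lie on the two sides of each of
the final curves. It is closed under complementation and contains $E$ and $P$.
For any $e\in E$, the sides not containing $e$ are pseudo-disks in the plane
obtained by deleting $e$. By (F2), they shatter no four points. It follows that
$\cal S$ shatters no five points. By construction, the members of $\cal S$ not
containing $\infty$ strongly shatter every set of at most three points of $P$. By
(F3), there are exactly $\Phi(|P|)$ such members, and so
$|{\cal S}|=2\Phi(|E|-1)$. By (F4), $\cal S$ is the set of topes of a uniform
oriented matroid $\cal M$ of rank $4$.

The contraction ${\cal M}/\infty$ is uniform of rank $3$, and its covectors are
the covectors of $\cal M$ that vanish at $\infty$. Suppose two topes of $\cal M$
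differ at $\infty$. The elimination axiom gives a covector that vanishes at
$\infty$ and agrees with both topes wherever they agree with each other. This
covector extends to a tope of ${\cal M}/\infty$.

Applied to $E$ and $P$, this shows that $P$ is a tope of ${\cal M}/\infty$.
Applied to $A_i$ and $E\setminus A_j$, it gives a tope of ${\cal M}/\infty$ that
contains $A_i\setminus A_j$ and is disjoint from $A_j\setminus A_i$. These two
sets are therefore separated in the rotation given by (F5).
\end{proof}

Combining Lemma~\ref{lem:pseudo} with Theorems~\ref{th:edges} and~\ref{th:color}
gives the following result.

\begin{theorem}\label{th:pseudo}
An intersection graph of $n$ pseudo-disks with clique number $\omega$ has at most
$(\omega-1)(2n-\omega)$ edges. If $\omega\ge2$, the smallest-last algorithm
colors it with at most $4\omega-4$ colors. \hfill$\Box$
\end{theorem}

\subsection{Homothets of a convex body}

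A {\bf homothet} of a planar convex body $K$ is a set $\lambda K+x$ with
$\lambda>0$. Consider finitely many homothets. Enlarge them slightly, so that
their intersection graph is unchanged and is stable under small perturbations.
Then replace $K$ by a nearby smooth strictly convex body, and put the homothets
in general position. It is well known that the boundaries of two distinct
homothets of a strictly convex body meet in at most two points. So we obtain
pseudo-disks, and Theorem~\ref{th:pseudo} applies. This covers disks of arbitrary
radii in any normed plane, as well as regular polygons of arbitrary sizes with a
fixed number of sides and a fixed orientation.

\section{Concluding remarks}

For unit disks, disks and pseudo-disks alike, the supremum of the average degree
over graphs with clique number $\omega$ is exactly $4(\omega-1)$. The graphs of
Theorem~\ref{th:tight} are $\omega$-partite. So, as in Tur\'an's theorem,
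forbidding a clique of size $\omega+1$ allows the same limiting density as
requiring a coloring with $\omega$ colors.

We have not determined the lower-order terms in the maximum number of edges. We
also do not claim that $4\omega-4$ colors are ever necessary. Finally, evenly
spread unit balls in $d$ dimensions have average degree close to $2^d\omega$. Our
argument depends on the directions forming a circle, and we do not know whether
$2^d\omega$ is an upper bound when $d\ge3$.

\end{document}
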